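# A short proof of directed expander decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischmann, Li and Li proved that directed graphs admit expander decompositions with the guarantees of Saranurak and Wang, and that capacitated directed graphs do so with a few more logarithmic factors. We give one short, self-contained proof of both results, with no dependence on the size of the capacities. It uses only the original undirected cut-matching game and a three-line flow routine.

## 1. Introduction

Let $G=(V,E,c)$ be a directed graph with $n$ vertices, $m$ edges and positive capacities, without loops or isolated vertices. Write $c(S,S')$ for the total capacity of the edges from $S$ to $S'$. Write $\deg(v)$ for the total capacity of the edges of $G$ entering or leaving $v$. Functions are extended to sets by summation.

The induced graph $G[A]$ is a **$\phi$-expander** if
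$$c(S,A\setminus S)\ \ge\ \phi\,\min\{\deg(S),\deg(A\setminus S)\}\qquad\text{for all }S\subseteq A .$$
Degrees are measured in $G$, which is stronger than measuring them in $G[A]$. Given an ordered partition of $V$, an edge is **backward** if it goes from a later part to an earlier one.

**Theorem 1.** Given $G$ and $\phi\in(0,1)$, a randomized algorithm computes, in time $O(m\log^4 n/\phi)$, an ordered partition of $V$ whose backward edges have total capacity $O(\phi\,c(E)\log^3 n)$. With high probability, every part induces a $\phi$-expander.

**Corollary 2.** The same holds with time $O(m/\phi)$ and backward capacity $O(\phi\,c(E)\log^7 n)$.

*Proof.* Apply Theorem 1 with $\phi\log^4 n$ in place of $\phi$. If this number is at least 1, output singletons. ∎

These statements contain the main theorem of Fleischmann, Li and Li [FLL]. Their acyclic subgraph $D$ can be taken to be the set of forward edges between distinct parts.

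- For unit capacities, Theorem 1 is their Theorem 1.1.
- For capacities in $\{1,\dots,W\}$, their Theorem 7.1 (the formal version of their Theorem 1.2) has cut capacity $O(\phi\,c(E)\log^3 n\log^5(nW))$ and time $O(m/\phi+m\log^3 n\log^4(nW))$. Corollary 2 implies both bounds.

### Previous proofs

Saranurak and Wang [SW] proved the bounds of Theorem 1 for undirected graphs with unit capacities. The first fast directed algorithms [BPS, HKPW] lost subpolynomial factors. Three later proofs lose only logarithms.

**Sulser and Probst Gutenberg [SP]** complete the matchings of a directed cut-matching game with fake edges, and then trim with a push-pull-relabel algorithm. They treat unit capacities, in time $O(m\log^{20}n/\phi)$ and with much larger losses in expansion and cut size.

**Fleischmann, Li and Li [FLL]** reduce the exponents by developing a non-stop directed game. This needs partial vertex deletions, separate row and column potentials, and a grafting step. For capacities they also use link-cut trees, replayed path decompositions and batched trimming.

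**Vaughn [V]** has the best bounds known to me. For arbitrary capacities he obtains backward capacity $O(\phi\,c(E)\log^2 n)$ in time $O(m\log^4 n+m\log n\log\log n/\phi)$. His proof uses a new cut player with attenuation, analysed by a potential that combines a trace power with mutual information. It also retires vertices and retries rounds during the game, and maintains the surviving mass of multi-step walks during trimming.

### What is new

The contribution is the proof. Vaughn's bounds are stronger than Theorem 1, and I do not match them. The proof uses none of the devices just listed for [FLL] and [V], and it imports no result about expanders. It rests on two points.

1. **A flow routine with a pointwise guarantee.** We run push-pull-relabel one unit at a time and add a *cancel* step at the two extreme levels. This bounds the net flow at every vertex by its own supply and weight. That one bound shows that a level cut is sparse relative to both of its sides, and that either side of any sparse cut is cheap to delete. The same routine computes the matchings and does the trimming.

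2. **The ordinary game suffices.** After $T$ rounds, the trimming supplies are $O(T)$ times those of a single round. Trimming can also use $O(T)$ times the capacity, because the embedded matchings already have that congestion. So fake edges cost no logarithmic factor beyond those in [FLL].

We bypass, and do not reprove, the separate results of [FLL] on the non-stop game and on weak decompositions.

**Borrowed ideas.** The outline of playing with fake edges, trimming and recursing follows [SW, BPS, HKPW, SP]. Placing supply at the ends of broken paths is from [HKPW]. Labels that move in both directions are from [SP], building on [GT, HRW]. Weights that dominate both weighted and unweighted degrees are from [FLL], as is charging a path to the first removed set it meets. Rounding once to integer weights of total $O(m)$ appears in [V], as does certifying expansion by adding two inequalities. That Eulerian matchings connect the directed game to the undirected one is known from [Lou, LTW]. Section 4 is the argument of [KRV], included for completeness.

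## 2. Rounding and sparse cuts

Arithmetic operations, including rounding, take unit time. Merge parallel edges, so that $m\le n^2$, and scale the capacities so that $c(E)=m$. Fix an integer constant $a\ge1$; the failure probability will be at most $n^{-a}$. Put
$$L=\lceil\log_2(8n^2)\rceil,\qquad T=32(a+5)L^2,\qquad \kappa=\frac1{32T\phi},\qquad h=\lceil 2\kappa L\rceil+2 .$$
Our target for the backward capacity is $O(mL/\kappa)=O(\phi\,c(E)\log^3n)$. If $\kappa<L$, the partition into singletons meets it. So assume $\kappa\ge L$. Then
$$T=O(h)\qquad\text{and}\qquad Th=O(L/\phi).\tag{1}$$

Define integer edge capacities and vertex **weights** by
$$u(e)=\lfloor\kappa\,c(e)\rfloor,\qquad d(v)=2\sum_{e\text{ incident to }v}\lceil c(e)\rceil .$$
These never change during the recursion. They have the following properties.

- The weight $d(v)$ is even, is at least $\deg(v)$, and is at least the number of edges at $v$.
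- The edges at $v$ have total $u$-capacity at most $\kappa\,d(v)$.
- The total weight satisfies $d(V)\le 8m\le 2^L$.

We think of $v$ as holding $d(v)$ **tokens**.

A partition of a set $A$ into nonempty sets $S,S'$ is a **sparse cut** if
$$\min\{u(S,S'),\,u(S',S)\}\ \le\ 3\min\{d(S),d(S')\}.$$
This notion is unchanged if all edges are reversed. To **split** $A$ is to replace it in the ordered partition by the two sides, ordered so that the direction of smaller $u$-capacity is backward.

The algorithm starts with the single part $V$ and only ever splits along sparse cuts. This alone gives the cut bound. Charge each split to the tokens on its lighter side, at most 3 per token. A token is charged at most $L$ times, since the weight of its part at least halves each time. Hence the final set $B$ of backward edges has $u(B)\le 24mL$, and
$$c(B)\le\frac{u(B)+m}{\kappa}=O(mL/\kappa).\tag{2}$$

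It remains to find sparse cuts quickly until every part is an expander.

## 3. The flow routine

Fix an integer $\lambda\ge1$. A **state** on a set $A$ consists of:

- an integer flow $0\le f\le\lambda u$ on the edges of $G[A]$;
- an integer *supply* $b(v)$ at each vertex, possibly negative;
- a *level* $\ell(v)\in\{0,\dots,h\}$ for each vertex.

Let $\operatorname{net}(v)$ be the outflow minus the inflow at $v$. The *excess* is $x(v)=b(v)-\operatorname{net}(v)$. As usual, an edge $vw$ gives a residual arc $v\to w$ if it is not saturated, and a residual arc $w\to v$ if it carries flow.

The state is **stable** if the following hold.

- **(S1)** Every residual arc $v\to w$ has $\ell(v)\le\ell(w)+1$.
- **(S2)** If $x(v)>0$, then $\ell(v)=h$ and no flow enters $v$.
- **(S3)** If $x(v)<-d(v)$, then $\ell(v)=0$ and no flow leaves $v$.

The definition has a mirror symmetry. Reverse all edges together with their flow, and replace $b$ by $-d-b$ and $\ell$ by $h-\ell$. Then $x$ becomes $-d-x$, condition (S1) is preserved, and (S2) and (S3) are exchanged.

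We use three operations. The first two are called *updates*.

**Increment at $v$.** Add 1 to $b(v)$. Then, while the current vertex $v$ violates (S2), perform the first applicable step.

1. *Cancel.* If $\ell(v)=h$, remove one unit of flow from an edge $wv$, and move to $w$.
2. *Push.* If a residual arc $v\to w$ has $\ell(w)=\ell(v)-1$, send one unit along it, and move to $w$.
3. *Relabel.* Increase $\ell(v)$ by 1.

In step 1 such an edge exists, because $v$ violates (S2).

**Decrement at $v$.** Perform an increment at $v$ in the mirror image. This subtracts 1 from $b(v)$.

**Delete $Z$.** Remove the vertices of $Z$ and their edges. Adjust $b$ so that every remaining vertex keeps its excess. The total absolute change in $b$ is at most the flow on the edges between $Z$ and $A\setminus Z$.

**Lemma 3.** Start on a set $U$ with $f=0$, $\ell=0$ and any $b\le0$. Any sequence of deletions and $k$ updates leaves the state stable after each operation, and takes total time $O(h\,(d(U)+k))$.

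*Proof.* **Stability.** The initial state is stable, and deletions preserve stability. By symmetry it suffices to consider an increment. Let $x_0$ be the excess vector before it. Throughout the increment, $x$ equals $x_0$ plus one unit at the current vertex $v$.

We claim that (S1)–(S3) continue to hold with $x_0$ in place of $x$. Suppose they hold and a step is taken. Then $v$ violates (S2) for $x$ but not for $x_0$, so $x_0(v)=0$. Thus (S2) and (S3) for $x_0$ demand nothing of $v$.

At the other vertex $w$, the outflow does not grow. The inflow grows only in a push, and then $\ell(w)<h$, so $x_0(w)\le0$. Hence (S2) and (S3) persist.

A push or cancel can create only the residual arc $w\to v$, which has $\ell(w)\le\ell(v)$. A relabel occurs only when no residual arc leads from $v$ to a lower level. So (S1) persists too, proving the claim.

When the loop stops, (S2) holds for $x$. So does (S3), since $x\ge x_0$. We have also shown:

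> **(∗)** An update changes the excess of just one vertex, the one where it ends, by $+1$ for an increment and $-1$ for a decrement. An increment raises $\ell(v)$ only if $x(v)=0$ at its start. A decrement lowers $\ell(v)$ only if $x(v)=-d(v)$ at its start.

**Time.** Keep two kinds of doubly linked lists at each vertex, separately for each direction: its edges that carry flow, and its residual arcs that descend exactly one level. Then a push or cancel costs $O(1)$, relabelling $v$ costs $O(d(v))$, and deleting $Z$ costs $O(d(Z))$.

Suppose $k_v$ of the updates end at $v$. By (∗), each change of direction of $\ell(v)$ requires $x(v)$ to travel between $0$ and $-d(v)$. This uses at least $d(v)$ of those updates. So $v$ is relabelled at most $h(1+k_v/d(v))$ times, and all relabels together cost
$$O\Big(\sum_v h\,(d(v)+k_v)\Big)=O(h\,(d(U)+k)).$$

During an increment, the level of the current vertex falls with every push and rises only by relabels, one level at a time. So an update makes at most $h$ more pushes than relabels.

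Finally, every cancel decreases $\sum_e f(e)$ by 1, and only a push can increase this sum, by 1. So in total there are no more cancels than pushes. ∎

**Lemma 4.** Consider a stable state on $A$ with $|b|\le\lambda d$.

(a) The edges across any sparse cut of $A$ carry total flow at most $8\lambda\,d(Z)$, where $Z$ is the lighter side.

(b) If levels $0$ and $h$ are both occupied, then some sparse cut separates these two levels. Its lighter side $Z$ can be found in time $O(h+|Z|)$.

*Proof.* Every vertex satisfies $|\operatorname{net}(v)|\le|b(v)|+d(v)\le 2\lambda d(v)$. This is clear if $-d(v)\le x(v)\le0$. If $x(v)>0$, then (S2) gives $0\le\operatorname{net}(v)<b(v)$. If $x(v)<-d(v)$, then (S3) gives $b(v)<\operatorname{net}(v)\le0$. Since $\operatorname{net}(S)=-\operatorname{net}(A\setminus S)$, we obtain
$$|\operatorname{net}(S)|\le 2\lambda\min\{d(S),d(A\setminus S)\}\qquad\text{for all }S\subseteq A.\tag{3}$$

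(a) One direction carries at most $3\lambda d(Z)$, by sparsity. By (3), the other carries at most $5\lambda d(Z)$.

(b) For $1\le j\le h$, let $S_j=\{v:\ell(v)\ge j\}$ and $\mu_j=\min\{d(S_j),d(A\setminus S_j)\}$. Let $w_j$ be the weight of level $j$.

Some $j\in\{1,\dots,h-1\}$ has $\kappa w_j\le\mu_j$. Otherwise the ratio $d(A\setminus S_j)/d(S_j)$ would grow by a factor of at least $1+1/\kappa$ at each step from $j$ to $j+1$. This is impossible, because the ratio stays in $[2^{-L},2^L]$ and $(1+1/\kappa)^{h-1}>2^{2L}$.

For this $j$, the edges touching level $j$ have total $u$-capacity at most $\kappa w_j\le\mu_j$. The ends of every other edge across the cut differ in level by at least two. By (S1), such an edge is saturated if it leaves $S_j$ and empty if it enters $S_j$. Therefore
$$\lambda\,u(S_j,A\setminus S_j)\le\operatorname{net}(S_j)+\lambda\mu_j\le3\lambda\mu_j .$$
To find the cut, maintain the vertex list and the weight of each level, and scan the levels. ∎

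Our first use of the routine is to match tokens.

**Lemma 5.** Let $(X,Y)$ divide the $N=d(U)$ tokens of a set $U$ into equal halves. In time $O(hN)$ we can find a perfect matching from $X$ to $Y$ and an integer $z\ge0$, together with:

- for all but $z$ matched pairs, an explicit path in $G[U]$ from the $X$-token to the $Y$-token, with at most $u(e)$ of these paths using each edge $e$;
- if $z>0$, a sparse cut of $U$ whose sides both have weight at least $z$.

*Proof.* Let $v$ hold $\alpha(v)$ tokens of $X$ and $\beta(v)$ tokens of $Y$. Take $\lambda=1$, start with $b=-\beta$, and increment $\alpha(v)$ times at each $v$. At the end $b=\alpha-\beta$, so $|b|\le d$ and $x(U)=b(U)=0$. Let $x^+$ and $x^-$ be the positive and negative parts of $x$, and put $z=x^+(U)=x^-(U)$.

By (S2), $x^+\le\alpha$, and $x^+$ is supported on level $h$. There are no decrements, so (∗) shows that $x^-\le\beta$ and that $x^-$ is supported on level $0$. Both levels therefore have weight at least $z$. If $z>0$, Lemma 4(b) gives the required cut.

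We have $\operatorname{net}=(\alpha-x^+)-(\beta-x^-)$, and both terms are nonnegative. So $f$ decomposes into cycles and $N/2-z$ unit paths, possibly of length zero, of which $\alpha(v)-x^+(v)$ start at $v$ and $\beta(v)-x^-(v)$ end at $v$. Tracing them takes time $O(N+\sum_e f(e))$. This is $O(hN)$, because $f$ was built one unit on one edge at a time. Match tokens along these paths, and match the remaining $z$ pairs arbitrarily. ∎

## 4. The undirected cut-matching game

In each round, a cut player divides $N$ tokens into equal halves and receives an arbitrary perfect matching between the halves.

**Lemma 6 ([KRV]).** For even $N\le2^L$, there is a randomized cut player that plays $T$ rounds in total time $O(T^2N)$ with the following guarantee. With probability at least $1-2^{-aL}$, for every set $Q$ of at most $N/2$ tokens, at least $|Q|/2$ matched pairs have exactly one end in $Q$. Pairs are counted over all rounds.

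*Proof.* Let $R_t$ be the matrix that averages the two coordinates of each pair in the $t$-th matching. The product $P_t=R_t\cdots R_1$ is doubly stochastic. Let $p_i$ be its $i$-th row minus $(1/N,\dots,1/N)$, and put $\Psi_t=\sum_i\|p_i\|^2$. Then $\Psi_0\le N$.

In round $t+1$, draw a uniform $g\in\{\pm1\}^N$ and compute the numbers $y_i=\langle p_i,g\rangle$. This takes time $O(TN)$: apply the averaging steps to $g$ and subtract the mean. Divide the tokens into halves at a median $\eta$ of these numbers. Since $\sum_i y_i=0$, every matching $M$ between the halves satisfies
$$\sum_{ij\in M}(y_i-y_j)^2\ \ge\ \sum_i(y_i-\eta)^2\ \ge\ \sum_i y_i^2 .$$

By Hoeffding's inequality, outside an event of probability at most $N^2e^{-4L}\le1/(2N)$, all pairs $i,j$ satisfy $(y_i-y_j)^2\le8L\|p_i-p_j\|^2$. In that case
$$\Psi_t-\Psi_{t+1}=\frac12\sum_{ij\in M}\|p_i-p_j\|^2\ \ge\ \frac1{16L}\sum_i y_i^2 .$$
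The equality holds for every $g$, so $\Psi$ never increases.

The sum $\sum_i y_i^2$ has mean $\Psi_t$ and never exceeds $N\Psi_t$. The exceptional event thus contributes at most $\Psi_t/2$ to its mean, and the expected decrease of $\Psi$ is at least $\Psi_t/(32L)$. Hence $\mathbb E\Psi_T\le Ne^{-(a+5)L}$. By Markov's inequality, $\Psi_T\le1/16$ with probability at least $1-2^{-aL}$.

Assume this bound. Put one unit of mass on each token of $Q$ and apply the averaging steps. The mass that ends in $Q$ is
$$\mathbf 1_Q^{\top}P_T\mathbf 1_Q\le |Q|^2/N+\sqrt{\Psi_T}\,|Q|\le\tfrac34|Q| .$$
All masses stay in $[0,1]$, so each matched pair moves at most half a unit. Therefore at least $|Q|/2$ pairs cross the boundary of $Q$. ∎

## 5. The algorithm

Put $\varepsilon=1/(400T)$. Run the following procedure on $U=V$. A singleton is final immediately. Otherwise let $N=d(U)$.

**Step 1: play.** Run the cut player on the tokens of $U$. When it names $(X,Y)$, apply Lemma 5 to both $(X,Y)$ and $(Y,X)$. If either application has $z>\varepsilon N$, split $U$ along its cut, recurse on both sides, and stop. Otherwise give the first matching to the cut player and continue.

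If all $T$ rounds finish, let $H$ be the directed multigraph on the tokens formed by all $2T$ matchings. It has these properties:

- Every token has in-degree and out-degree $T$.
- All but at most $2T\varepsilon N$ arcs have a path in $G[U]$.
- Each edge $e$ lies on at most $2T\,u(e)$ of the paths.

**Step 2: trim.** Start with $A=U$. Call an arc of $H$ **broken** unless it has a path and that path lies in $G[A]$. Let $r(v)$ be the number of ends of broken arcs at the tokens of $v$, so that $0\le r\le2Td$.

Maintain two stable states, one on $G[A]$ and one on its reverse, both with
$$\lambda=32T,\qquad b=16r-2d .$$
Note that $|b|\le\lambda d$. Initialize the states by increments from $b=-2d$.

While one of the states has both level $0$ and level $h$ occupied, do the following.

1. Split $A$ along the sparse cut given by Lemma 4(b), and let $Z$ be its lighter side.
2. Delete $Z$ from both states and set $A\leftarrow A\setminus Z$.
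3. Use updates to restore $b=16r-2d$ in both states, for the new $r$.

**Step 3: recurse.** Recurse on every removed set $Z$. If $d(A)<(1-\varepsilon)N$, recurse on $A$ as well. Otherwise $A$ is final.

## 6. Proof of Theorem 1

Every split is along a sparse cut, so (2) bounds the backward capacity on every execution.

### Final sets are expanders

The sets on which the game is played are distinct non-singleton members of a laminar family, so there are fewer than $n$ of them. Hence the conclusion of Lemma 6 holds in every completed game, except with probability at most $n2^{-aL}\le n^{-a}$. Assume it does.

Let $A$ be declared final in Step 3, so that $d(U\setminus A)\le\varepsilon N$.

*Few arcs are broken.* There are three kinds of broken arc.

- At most $2T\varepsilon N$ arcs have no path.
- At most $2T\,d(U\setminus A)\le2T\varepsilon N$ arcs have an end outside $A$.
- Any other broken arc has both ends in $A$ and a path that leaves $A$. Among the removed sets that the path meets, let $Z$ be the one removed earliest. The path lay inside the current set when $Z$ was split off, and its ends are outside $Z$. So it crosses that sparse cut in both directions. At most $2T\cdot3d(Z)$ paths can do so. Summing over $Z$ gives at most $6T\varepsilon N$ arcs.

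In total, at most $10T\varepsilon N=N/40$ arcs are broken. Therefore $16r(A)\le\frac45N<d(A)$.

*Neither state has positive excess.* In each state,
$$x(A)=b(A)=16r(A)-2d(A)<-d(A).$$
So some vertex has $x(v)<-d(v)$, and level $0$ is occupied by (S3). Since the loop has stopped, level $h$ is empty. By (S2), $x\le0$ everywhere.

*Expansion.* Let $S\subseteq A$ with $d(S)\le d(A)/2$. In the state on $G[A]$ we have $b(S)\le\operatorname{net}(S)$, so
$$16r(S)-2d(S)\ \le\ 32T\,u(S,A\setminus S).\tag{4}$$

By Lemma 6, at least $d(S)/2$ arcs of $H$ enter or leave the set of tokens of $S$. In-degrees equal out-degrees in $H$, so exactly half of the crossing arcs leave. Of these at least $d(S)/4$ leaving arcs, at most $r(S)$ are broken. Each of the others has a path that uses an edge from $S$ to $A\setminus S$. Hence
$$\tfrac14 d(S)-r(S)\ \le\ 2T\,u(S,A\setminus S).\tag{5}$$

Adding 16 times (5) to (4) gives $2d(S)\le64T\,u(S,A\setminus S)$. Therefore
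$$c(S,A\setminus S)\ \ge\ \frac{u(S,A\setminus S)}{\kappa}\ \ge\ \frac{d(S)}{32T\kappa}\ =\ \phi\,d(S)\ \ge\ \phi\deg(S).$$
The reversed state and the arcs entering $S$ give the same bound for $c(A\setminus S,S)$. Every cut of $A$ has a side of weight at most $d(A)/2$, so $G[A]$ is a $\phi$-expander.

### Running time

One call, excluding its recursive calls, takes time $O(ThN)$. For Step 1 this follows from Lemmas 5 and 6 and from $T=O(h)$. Step 2 has three costs.

- *Maintaining $r$.* Store at each vertex the list of paths through it, and scan the list when the vertex is removed. These lists have total size $O(ThN)$, by Lemma 5.
- *Maintaining the states.* The function $r$ only grows, and its initial value and growth account for at most $32TN$ updates per state. By Lemma 4(a), deleting $Z$ accounts for at most $8\lambda d(Z)$ more. The removed sets are disjoint, so there are $O(TN)$ updates in all. By Lemma 3 they take time $O(ThN)$.
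- *Finding the cuts.* There are at most $N$ cuts, and Lemma 4(b) finds them in total time $O(hN)$.

Every recursive call is on a set of weight at most $(1-\varepsilon)N$. In Step 1 this holds because both sides weigh more than $\varepsilon N$. In Step 3 it holds because each $Z$ weighs at most $N/2$, and by the test on $A$. The recursion therefore has depth $O(L/\varepsilon)=O(TL)$.

The sets at any one depth are disjoint, so their total weight is at most $8m$. By (1), the total time is
$$O(TL\cdot Th\cdot m)=O(mTL^2/\phi)=O(m\log^4n/\phi).$$
This proves Theorem 1. ∎
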